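\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cbar}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\acc}{\rightsquigarrow}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Univalent pullbacks for non-recurrent rational maps]
{Univalent pullbacks for non-recurrent rational maps with disconnected Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Xu and Yang proved that the wandering exposed Julia components of a
rational map are points when those containing critical points are
non-recurrent. We give a short proof: one suitably placed disk pulls back
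univalently along the wandering orbit, and Koebe's theorem applies. We also
shorten the proof of their finiteness theorem for periodic Julia components
of complex type.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f:\cbar\to\cbar$ is a rational map of degree $d\ge2$, with Fatou
set $F_f$ and Julia set $J_f$; see \cite{Be,Mi} for background. The components
of these two sets are the {\bf Fatou domains} and the {\bf Julia components}.
The map $f$ sends each Julia component onto a Julia component. Such a component
is {\bf periodic} if it returns to itself, {\bf preperiodic} if its orbit is
finite, and {\bf wandering} otherwise. It is {\bf exposed} if it meets the
boundary of some Fatou domain. A continuum, which may be a point, is {\bf full}
if its complement is connected, and of {\bf complex type} if its complement has
at least three components.

McMullen \cite{Mc} showed that a periodic Julia component other than a point is
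a quasiconformal copy of a connected Julia set. For geometrically finite maps,
only finitely many periodic components are of complex type \cite{PT,CPT}. The
general case is the first of two problems posed by Gao, Xu and Yang \cite{GXY}.

\medskip
\noindent\emph{Problem 1. Can infinitely many periodic Julia components be of
complex type?}
\medskip

A wandering Julia component can be a Jordan curve \cite{Mc}. For polynomials,
however, all Julia components are exposed and the wandering ones are points.
This was proved by Branner and Hubbard \cite{BH} in degree three, by Yin
\cite{Yin} when the critical points in wandering components are non-recurrent,
and by Qiu and Yin \cite{QY} and Kozlovski and van Strien \cite{KS} in general.

\medskip
\noindent\emph{Problem 2. Must a wandering exposed Julia component of a
rational map be a point?}
\medskip

A Julia component $L$ is {\bf non-recurrent} if some neighborhood of $L$ misses
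$f^n(L)$ for all $n\ge1$, and {\bf recurrent} otherwise. Both problems were
answered in \cite{GXY} under non-recurrence assumptions. The purpose of this
paper is to give simpler proofs of those two results.

\begin{thm}[Gao--Xu--Yang]\label{thm:exposed}
Let $f$ be a rational map with disconnected Julia set. If no wandering exposed
Julia component containing a critical point is recurrent, then all wandering
exposed Julia components of $f$ are singletons.
\end{thm}

The proof in \cite{GXY} builds attracting and parabolic puzzles, deals with the
pieces that do not map onto pieces, bounds the degrees of pullbacks, and applies
the Shrinking Lemma. Zeng \cite{Ze} has since removed the non-recurrence
assumption, using an enhanced nest and the Kahn--Lyubich Quasi-Additivity Law.
Our argument does not reach that stronger result.

The simplification comes from choosing where to pull back from. Among the
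components on which the wandering orbit accumulates, we select one that is not
approached by the orbit of any critical component in the same limit set. A disk
around it then pulls back \emph{univalently}. Hence there are no degrees to
estimate, no multiply connected pullbacks and no puzzle boundaries to control,
and the attracting and parabolic cases are treated together. Ordering critical
orbits by accumulation is a familiar device in non-recurrent dynamics; see for
example \cite{Ur}. The first half of the proof of Lemma~\ref{lem:critical} is
the eventual fullness of wandering exposed components, due to Cui, Peng and Tan
\cite{CPT}. Lemma~\ref{lem:infinite} replaces a first-entry argument of
\cite{GXY}. Section~\ref{sec:exposed} contains the proof.

\begin{thm}[Gao--Xu--Yang]\label{thm:finite}
Let $f$ be a rational map with disconnected Julia set. If no wandering Julia
component containing a critical value is recurrent, then only finitely many
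periodic Julia components of $f$ are of complex type.
\end{thm}

Here the scheme, which follows a complementary component containing a critical
value around a cycle, is that of \cite{CPT,CPY,GXY}. We shorten it by stopping
at a last visit instead of composing first return maps. McMullen's theorem and
the analysis of periods in \cite{GXY} are not needed. This is done in
Section~\ref{sec:finite}.

\section{Wandering exposed components}\label{sec:exposed}

Besides plane topology and the theorems of Montel and Koebe, we use the
following classical facts.
\begin{itemize}
\item The preimage of a continuum $X$ under $f$ has at most $d$ components, and
each is mapped onto $X$ \cite[Lemma 5.7.2]{Be}.
\item Every Fatou domain is eventually periodic \cite{Su}. There are finitely
many periodic ones \cite{Sh}, and each is an attracting domain, a parabolic
domain, a Siegel disk or a Herman ring \cite{Mi}.
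\end{itemize}

\subsection{Accumulation and holes}

The two lemmas of this subsection hold for every rational map. For
$X\subset\cbar$ put
\[
O(X)=\ol{\bigcup\nolimits_{n\ge1}f^n(X)}.
\]
For Julia components $L,L'$, write $L\acc L'$ if $O(L)$ meets $L'$. Thus $L$ is
recurrent exactly when $L\acc L$.

\begin{lem}\label{lem:order}
\begin{enumerate}
\item If $L$ and $L_k$, $k\ge1$, are Julia components and the spherical distance
from $L_k$ to $L$ tends to $0$, then each neighborhood of $L$ contains $L_k$ for
all large $k$.
\item The relation $\acc$ is transitive. In particular, it is a strict partial
order on any family of non-recurrent Julia components.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any Hausdorff limit of a subsequence of $(L_k)$ is a continuum in $J_f$ that
meets $L$, so it lies in $L$.

(2) Let $L\acc L'\acc L''$ and let $N$ be an open neighborhood of $L''$. By (1),
$f^j(L')\subset N$ for some $j\ge1$. The orbit of $L$ meets the neighborhood
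$f^{-j}(N)$ of $L'$, so it meets $N$.
\end{proof}

We always choose coordinates in which $\infty$ has an infinite backward orbit.
This excludes at most two points, both in $F_f$. A {\bf hole} of a continuum
$X\subset\C$ is a bounded component of $\C\sm X$. The {\bf filling} $\wh X$ is
the union of $X$ and its holes.

\begin{lem}\label{lem:hole}
Let $H$ be a hole of a Julia component $L\subset\C$.
\begin{enumerate}
\item If $f(L)\subset\C$ and $H$ contains no pole, then $f(H)$ is a hole of
$f(L)$.
\item If $\infty\notin f^n(H)$ for all $n$, then $L$ is preperiodic, and some
$f^n(L)$ contains the boundary of a periodic Fatou domain.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $W=\cbar\sm\wh{f(L)}$. The open set $f(H)$ omits $\infty$ and its
boundary lies in $f(L)$. So it misses $W$, and hence also $\pa W$. If $H$ met a
component of $f^{-1}(f(L))$, it would contain that component, giving
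$f(H)\supset f(L)\supset\pa W$. Thus $f(H)$ lies in a hole of $f(L)$. Having no
boundary point in that hole, it is the whole hole.

(2) On $H$ the iterates omit the backward orbit of $\infty$, so $H\subset F_f$
by Montel's theorem. As $\pa H\subset L$, the hole $H$ is a Fatou domain. Hence
$f^n(H)=f^{n+p}(H)$ for some $n\ge0$ and $p\ge1$. The boundary of this domain
lies in both $f^n(L)$ and $f^{n+p}(L)$, which therefore coincide.
\end{proof}

\subsection{Julia components meeting $\pa U$}

For the rest of this section, assume the hypothesis of
Theorem~\ref{thm:exposed} and fix a wandering exposed Julia component $K$. Since
$f$ has finite fibers, we may replace $K$ by any forward image.

If a Julia component is wandering, exposed and recurrent, then so is its image.
The hypothesis is therefore equivalent to the following.
\begin{itemize}
\item[$(*)$] If $L$ is a wandering, exposed and recurrent Julia component, then
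no $f^n(L)$, $n\ge0$, contains a critical point.
\end{itemize}
In this form it passes to every iterate of $f$. By Sullivan's theorem we may
thus assume that $K$ meets the boundary of a Fatou domain $U$ with $f(U)=U$. Put
$K_n=f^n(K)$. Every $K_n$ meets $\pa U$, so $\pa U$ has infinitely many
components. Hence $U$ is attracting or parabolic, and $f^n$ converges locally
uniformly on $U$ to a fixed point $a\in\ol U$. We place $\infty$ in $U$.

Let $\mc E$ be the family of Julia components that meet $\pa U$. It is forward
invariant and has the following properties.
\begin{itemize}
\item[(a)] The fillings $\wh L$, $L\in\mc E$, are pairwise disjoint. They are
the components of $\cbar\sm U$.
\item[(b)] Each such $\wh L$ is the intersection of a decreasing sequence of
closed Jordan disks in $\C$ with boundaries in $U$.
\item[(c)] The union of the members of $\mc E$ is closed.
\end{itemize}
Indeed, a component $X$ of $\cbar\sm U$ is a full continuum, so its boundary
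$\pa X=X\cap\pa U$ is connected. Thus $X$ contains exactly one member $L$ of
$\mc E$, and $\pa X\subset L\subset X$ gives $X=\wh L$. This is (a). For (b),
exhaust $U$ by smoothly bounded connected compact neighborhoods of $\infty$, and
take the closures of their complementary components containing $\wh L$. Property
(c) follows from Lemma~\ref{lem:order}(1), as $\pa U$ is closed.

Call $L\in\mc E$ {\bf critical} if $\wh L$ contains a critical point. By (a),
there are finitely many critical members. The hypothesis enters only through the
next lemma.

\begin{lem}\label{lem:critical}
A wandering critical member of $\mc E$ is non-recurrent.
\end{lem}

\begin{proof}
Let $L\in\mc E$ be wandering and recurrent, and put $L_n=f^n(L)$. By $(*)$, no
$L_n$ contains a critical point. So it suffices to show that $L$ is full.

By (a), there is $N$ such that $\wh{L_n}$ contains no pole for $n\ge N$. By
Lemma~\ref{lem:hole}(1), all forward images of a hole of $L_N$ would again be
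holes, which Lemma~\ref{lem:hole}(2) forbids. So $L_N$ is full.

Now suppose that $L_{n+1}$ is full. As an open Jordan disk $D\supset L_{n+1}$
shrinks to $L_{n+1}$, the component $W$ of $f^{-1}(D)$ containing $L_n$ shrinks
to $L_n$. For small $D$ it contains no critical point, so $f:W\to D$ is
conformal. Then $W\sm L_n$ is homeomorphic to the connected set $D\sm L_{n+1}$,
and $L_n$ is full. By descending induction, $L$ is full.
\end{proof}

\subsection{Choice of a limit component}

Let
\[
\Lambda=\bigcap_{n\ge0}O(K_n),
\]
and let $\omega(K)$ be the family of Julia components that meet $\Lambda$. By
(c), $\omega(K)\subset\mc E$. By Lemma~\ref{lem:order}(1), every neighborhood of
a member of $\omega(K)$ contains $K_n$ for infinitely many $n$.

\begin{lem}\label{lem:infinite}
The family $\omega(K)$ is infinite.
\end{lem}

\begin{proof}
Suppose it is finite, and let $S$ be the union of its members. Let $U_0\subset U$
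be a small disk about $a$ or an attracting petal, so that $U_0$ is a simply
connected domain, $f(U_0)\subset U_0$, and every orbit in $U$ enters $U_0$. The
compact sets
\[
Q_m=f^{-m}(\cbar\sm U_0)
\]
decrease and contain $J_f$, and their intersection misses $U$. Each $Q_m$ has
finitely many components, and $f$ maps each component of $Q_{m+1}$ onto a
component of $Q_m$.

Let $T_m$ be the union of the components of $Q_m$ that meet $S$. The sets
$T_m\cap f^{-1}(S)$ decrease, and each is a union of some of the finitely many
components of $f^{-1}(S)$. So they are constant for $m\ge m_0$, say. The compact
set $Q_{m_0}\sm T_{m_0}$ misses $\Lambda$. Hence we can choose $N$ with
$K_n\subset T_{m_0}$ for all $n\ge N$, and with $K_N\notin\omega(K)$.

Suppose that, for some $m\ge m_0$, we have $K_n\subset T_m$ for all $n\ge N$.
Fix $n\ge N$ and let $Q\subset T_m$ be the component of $Q_{m+1}$ containing
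$K_n$. Then $f(Q)$ is the component of $Q_m$ containing $K_{n+1}$, so it meets
$S$. Therefore $Q$ meets $T_m\cap f^{-1}(S)=T_{m+1}\cap f^{-1}(S)$, and
$K_n\subset Q\subset T_{m+1}$.

By induction, for every $m$ the component of $Q_m$ containing $K_N$ meets $S$.
The intersection of these nested components is a continuum in $\cbar\sm U$
joining $K_N$ to $S$. This contradicts (a).
\end{proof}

\begin{lem}\label{lem:target}
There is $Y\in\omega(K)$ such that $a\notin\wh Y$, and $L\not\acc Y$ for every
critical $L\in\omega(K)$.
\end{lem}

\begin{proof}
Let $\mc F$ consist of all components in the orbits of the preperiodic critical
members of $\mc E$, together with the Julia component of $a$ if $a\in\pa U$.
This is a finite family of preperiodic components. For any
$Y\in\omega(K)\sm\mc F$ we have $a\notin\wh Y$ by (a), and $L\not\acc Y$ for
every preperiodic critical $L$.

If $\omega(K)$ has no wandering critical member, take any
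$Y\in\omega(K)\sm\mc F$, using Lemma~\ref{lem:infinite}. Otherwise the wandering
critical members of $\omega(K)$ form a finite non-empty set, on which $\acc$ is
a strict partial order by Lemmas~\ref{lem:order} and~\ref{lem:critical}. Take
for $Y$ an element of this set that receives no arrow from the set. Being
wandering, $Y$ is not in $\mc F$.
\end{proof}

\subsection{Wandering exposed components are points}

\begin{proof}[Proof of Theorem~\ref{thm:exposed}]
Let $Y$ be given by Lemma~\ref{lem:target}. For every compact set $B\subset U$
we have $O(B)\subset U\cup\{a\}$, so $O(B)$ misses $\wh Y$.

\medskip
\emph{Step 1. For each critical point $c$ there is a compact set $B_c$ such that
$O(B_c)\cap\wh Y=\emptyset$ and, for all large $n$, every connected set
containing $c$ and $K_n$ meets $B_c$.}

\smallskip
If $c\in\wh L$ with $L\in\omega(K)$, take $B_c=L$. The set $O(L)$ misses $Y$, so
it misses $\wh Y$ by (a) and (c). For large $n$ the component $K_n$ lies outside
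$\wh L$, so a connected set containing $c$ and $K_n$ meets $\pa\wh L\subset L$.

Otherwise, either $c\in U$, or $c\in\wh L$ for some $L\in\mc E$ with
$\wh L\cap\Lambda=\emptyset$. In both cases, using (b) in the second, $c$ lies
in a closed Jordan disk that misses $\Lambda$ and has its boundary in $U$. This
disk misses $K_n$ for large $n$. Take $B_c$ to be its boundary.

Replacing $K$ by a forward image, we may assume that Step 1 holds for all
$n\ge0$.

\medskip
\emph{Step 2. Univalent pullbacks.}

\smallskip
By (b), there is an open Jordan disk $D\subset\C$ containing $\wh Y$ whose
closure misses $O(\{\infty\})$ and all the sets $O(B_c)$. Note that
$a\in O(\{\infty\})$, so $a\notin\ol D$. Fix a compact neighborhood
$D'\subset D$ of $Y$. The set $I=\{n\ge1:K_n\subset D'\}$ is infinite.

Let $n\in I$. For $0\le j\le n$, let $W_j$ be the component of $f^{-(n-j)}(D)$
containing $K_j$. If some $W_j$ with $j<n$ contained a critical point $c$, it
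would meet $B_c$, and then $D$ would meet $f^{n-j}(B_c)\subset O(B_c)$. Hence
$f^n:W_0\to D$ is an unbranched covering of a disk, so it is conformal. Also
$\infty\notin W_0$, since $f^n(\infty)\notin D$. Its inverse is thus a univalent
map $g_n:D\to\C$ with $K=g_n(K_n)\subset g_n(D')$.

\medskip
\emph{Step 3. Conclusion.}

\smallskip
By Koebe's distortion and one-quarter theorems, there is $\delta>0$, depending
only on $D$ and $D'$, such that for every univalent $g:D\to\C$ the image $g(D)$
contains the Euclidean neighborhood of $g(D')$ of radius $\delta\diam g(D')$.
Suppose that $\diam K>0$. Since $K$ meets $\pa U$, some $z\in U$ lies at
distance less than $\delta\diam K$ from $K$. Then $z\in g_n(D)$, and so
$f^n(z)\in D$, for every $n\in I$. This contradicts $f^n(z)\to a\notin\ol D$.
Hence $K$ is a point.
\end{proof}

\section{Finiteness of periodic components of complex type}\label{sec:finite}

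We now prove Theorem~\ref{thm:finite}. From Section~\ref{sec:exposed} we need
only Lemmas~\ref{lem:order} and~\ref{lem:hole}. Every rational map of degree at
least two has a fixed point in its Julia set \cite[Corollary 12.7]{Mi}, and we
place $\infty$ at such a point.

\subsection{Configuration of holes along a cycle}

A hole is {\bf marked} if it contains a critical value, and a Julia component is
{\bf marked} if it has a marked hole. Call a Julia component {\bf special} if it
contains $\infty$, a critical value or the boundary of a periodic Fatou domain,
or if it has at least two marked holes.

There are finitely many special components. For the last kind, note that two
disjoint continua $X,X'$ cannot both have the same three points in three
different complementary components. Indeed, the complement of the component of
$\cbar\sm X$ containing $X'$ is connected, misses $X'$, and contains two of the
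points.

Let $\mc C$ be the family of periodic Julia components whose cycles contain no
special component. It includes all but finitely many periodic components. A
marked $K\in\mc C$ has a single marked hole, denoted by $V(K)$. We say that a
hole $H$ of $K\in\mc C$ {\bf survives} $m$ steps if $f^j(H)$ is an unmarked hole
of $f^j(K)$ for $1\le j\le m$. By Lemma~\ref{lem:hole}(2), no hole survives
forever.

\begin{lem}\label{lem:step}
Let $K\in\mc C$. If $f(K)$ is unmarked, then all holes of $K$ survive one step
and have distinct images. If $f(K)$ is marked, then all holes of $K$ but at most
one survive one step.
\end{lem}

\begin{proof}
Cover $\infty$ and the critical values by a closed Jordan disk in
$\cbar\sm\wh{f(K)}$ and, if $f(K)$ is marked, a second one in $V(f(K))$. Let
$A'$ be the complement of these disks, and let $A$ be the component of
$f^{-1}(A')$ containing $K$. Then $f:A\to A'$ is a finite unbranched covering.
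In the unmarked case $A$ is a disk on which $f$ is injective. In the marked case
$A$ is an annulus.

Each component of $\cbar\sm A$ lies in a single component of $\cbar\sm K$, and
one of them contains $\infty$ because $f(\infty)=\infty$. So $A$ contains all
holes of $K$ in the first case, and all but at most one in the second. If a hole
$H$ lies in $A$, then $f(H)\subset A'$ contains neither $\infty$ nor a critical
value. By Lemma~\ref{lem:hole}(1), $f(H)$ is an unmarked hole of $f(K)$.
\end{proof}

Let $K\in\mc C$ have a hole. Since that hole cannot survive forever, there is a
least $n\ge1$ for which $f^n(K)$ is marked. Call a hole of $K$ {\bf long} if it
survives these $n$ steps. Applying Lemma~\ref{lem:step} $n$ times gives:
\begin{equation}\label{eq:long}
\text{at most one hole of $K$ is not long.}
\end{equation}
Define
\[
\mc B=\{K\in\mc C: K\text{ is marked and }V(K)\text{ is long}\}.
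\]

\begin{lem}\label{lem:last}
If $H$ is a long hole of $K\in\mc C$, then there is $m\ge1$ such that $H$
survives $m$ steps and $f^m(K)\in\mc B$.
\end{lem}

\begin{proof}
Take the largest $m\ge1$ such that $H$ survives $m$ steps and $f^m(K)$ is
marked. Then $f^m(H)$ is an unmarked hole of $f^m(K)$, and by maximality it is
not long. By \eqref{eq:long}, the marked hole of $f^m(K)$ is long.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

A complex-type member of $\mc C$ has at least two holes, hence a long one. By
Lemma~\ref{lem:last}, its cycle meets $\mc B$. So it suffices to show that
$\mc B$ is finite. Suppose that it is not.

For $K\in\mc B$, let $m(K)$ be an integer given by Lemma~\ref{lem:last} for the
hole $V(K)$, and put $G(K)=f^{m(K)}(K)$. The map $G:\mc B\to\mc B$ preserves
each cycle, so it is finite-to-one. For a critical value $v$, put
$\mc B_v=\{K\in\mc B:v\in V(K)\}$. The set $R$ of critical values $v$ for which
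$\mc B_v$ is infinite is finite and non-empty.

Let $v\in R$. Any two members of $\mc B_v$ are disjoint and separate $v$ from
$\infty$, so they can be named $K,K'$ with $\wh{K'}\subset V(K)$. For
$1\le j\le m(K)$, the component $f^j(K')$ lies in the unmarked hole $f^j(V(K))$,
and is therefore unmarked. Hence $m(K')>m(K)$. We can thus list $\mc B_v$ as
$K^1,K^2,\dots$ with $\wh{K^{i+1}}\subset V(K^i)$ and $m(K^i)\to\infty$. The set
\[
E_v=\bigcap_{i}\wh{K^i}=\bigcap_i V(K^i)
\]
is a full continuum containing $v$. Its boundary is connected and consists of
limits of points of the $K^i$, so it lies in a Julia component $L_v$. This
component meets every $V(K^i)$, and so lies in every $V(K^i)$. Thus
$\pa E_v\subset L_v\subset E_v$, which gives $\wh{L_v}=E_v$.

\medskip
\emph{Claim 1. For each $v\in R$, the component $L_v$ is wandering, and
$L_v\acc L_w$ for some $w\in R$.}

\smallskip
Since $G$ is finite-to-one, there is $w\in R$ such that $G(\mc B_v)\cap\mc B_w$
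is infinite. If $K\in\mc B_v$ and $G(K)\in\mc B_w$, then $f^{m(K)}(V(K))$ is an
unmarked hole of $G(K)$. Therefore
\[
f^{m(K)}(L_v)\subset\wh{G(K)}\sm V(G(K))\subset\wh{G(K)}\sm E_w .
\]
The fillings $\wh{G(K)}$ that occur here shrink to $E_w$. So there are images of
$L_v$ that are disjoint from $E_w$ and arbitrarily close to
$\pa E_w\subset L_w$. There must be infinitely many of them, and the claim
follows.

\medskip
\emph{Claim 2. For each $v\in R$, we have $v\in L_v$.}

\smallskip
For $j\le m(K^i)$ we have $f^j(E_v)\subset f^j(V(K^i))\subset\C$. Since
$m(K^i)\to\infty$, no forward image of $E_v$ contains $\infty$. As $L_v$ is
wandering, Lemma~\ref{lem:hole}(2) shows that it has no hole. Hence
$v\in E_v=L_v$.

\medskip
By the two claims and the hypothesis, every $L_v$, $v\in R$, is non-recurrent.
By Lemma~\ref{lem:order}(2), $\acc$ is a strict partial order on this finite
non-empty family, so some member sends no arrow into the family. This
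contradicts Claim 1 and proves the theorem.\qed

\begin{thebibliography}{99}

\bibitem{Be} A.~F. Beardon, \emph{Iteration of Rational Functions}, Graduate
Texts in Mathematics 132, Springer, 1991.

\bibitem{BH} B.~Branner and J.~H. Hubbard, The iteration of cubic polynomials
II: patterns and parapatterns, \emph{Acta Math.} 169 (1992), 229--325.

\bibitem{CPT} G.~Cui, W.~Peng and L.~Tan, On the topology of wandering Julia
components, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 929--952.

\bibitem{CPY} G.~Cui, W.~Peng and L.~Yang, Wandering Julia components of cubic
rational maps, \emph{Math. Z.} 308 (2024), Paper No.~69.

\bibitem{GXY} Y.~Gao, L.~Xu and L.~Yang, Non-recurrent rational maps with
disconnected Julia set, arXiv:2509.06645, 2025.

\bibitem{KS} O.~Kozlovski and S.~van Strien, Local connectivity and
quasi-conformal rigidity of non-renormalizable polynomials, \emph{Proc. Lond.
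Math. Soc.} (3) 99 (2009), 275--296.

\bibitem{Mc} C.~T. McMullen, Automorphisms of rational maps, in
\emph{Holomorphic Functions and Moduli I}, MSRI Publ. 10, Springer, 1988,
31--60.

\bibitem{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, third edition,
Princeton University Press, 2006.

\bibitem{PT} K.~M. Pilgrim and L.~Tan, Rational maps with disconnected Julia
set, \emph{Ast\'erisque} 261 (2000), 349--384.

\bibitem{QY} W.~Qiu and Y.~Yin, Proof of the Branner--Hubbard conjecture on
Cantor Julia sets, \emph{Sci. China Ser. A} 52 (2009), 45--65.

\bibitem{Sh} M.~Shishikura, On the quasiconformal surgery of rational functions,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 20 (1987), 1--29.

\bibitem{Su} D.~Sullivan, Quasiconformal homeomorphisms and dynamics I: solution
of the Fatou--Julia problem on wandering domains, \emph{Ann. of Math.} 122
(1985), 401--418.

\bibitem{Ur} M.~Urba\'nski, Rational functions with no recurrent critical
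points, \emph{Ergodic Theory Dynam. Systems} 14 (1994), 391--414.

\bibitem{Yin} Y.~Yin, The topology of Julia sets for polynomials, \emph{Sci.
China Ser. A} 45 (2002), 1020--1024.

\bibitem{Ze} J.~Zeng, Wandering exposed Julia components of rational maps,
arXiv:2610.31055, 2026.

\end{thebibliography}

\end{document}
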